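\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eop}{\hfill$\square$}
\begin{document}

\title{Origin of exponential spectra in the\\ strongly nonlinear regime of MMT model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the forced-dissipated focusing Majda-McLaughlin-Tabak (MMT) model show that strong forcing replaces the power-law spectrum by an exponential one, while the statistics return to quasi-Gaussian. However, this behavior has not been derived from the equation. We address it analytically, without a closure. For stationary states of bounded intermittency, we prove that once the spectral tail falls below a threshold, modulational instability makes it decay exponentially inside the inertial range, down to a floor set by the action at smaller scales. It follows that the Kolmogorov-Zakharov spectrum cannot persist to order-one nonlinearity in a wide inertial range unless the intermittency diverges. An exact sum rule then gives the action level needed for a return to Gaussian flatness, and the mean distance of the dissipated waves from the dispersion curve. Finally, for large Gaussian initial data, we obtain the transient spectrum in closed form with no further statistical assumption. It is exponential, with Gaussian one-point statistics and most of the action off the dispersion curve, although no collapse occurs.
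\end{abstract}

\maketitle

\section{Introduction}

Wave turbulence theory predicts that a weakly nonlinear dispersive field, forced at large scales and damped at small scales, settles on a Kolmogorov-Zakharov (KZ) power law \cite{ZLF}. The prediction is expected to fail where the nonlinear and linear time scales meet \cite{NNB}. Much less is known about the spectrum beyond this point, since no small parameter is left to close the moment equations.

The Majda-McLaughlin-Tabak (MMT) model \cite{MMT} is a standard setting for this question. In its defocusing version, simulated spectra approach the KZ form as the inertial range is widened \cite{DuBuhler}. The focusing version supports wave collapses \cite{Cai,Zakharov}, which are initiated by a modulational instability at short wavelengths \cite{RumpfNewell}. Simonis and Pan \cite{SP} simulated this version with one inertial range and a wide range of forcing amplitudes. As the ratio $\epsilon$ of nonlinear to linear energy rose to $0.89$, the spectrum changed from KZ to exponential. The statistics passed through an intermittent stage and became quasi-Gaussian again. Most of the signal then lay away from the dispersion curve, and this part was identified with collapses.

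Related work has not, to our knowledge, derived these observations. Critical-balance spectra have been obtained for focusing models with many field components \cite{RF,LRF}, and the proliferation of collapses in the unforced MMT model has been studied numerically \cite{Ruffenach}. Flux laws are available for the stochastic nonlinear Schr\"odinger equation (NLS) \cite{Bedrossian}. In optics, exponential spectral wings are known from a kinetic closure for fiber lasers \cite{Babin} and from studies of the integrable NLS \cite{Randoux}. The correlation function of Gaussian light in a dispersionless Kerr medium is known exactly \cite{Manassah}.

In this work, we prove three results for the equation simulated in \cite{SP}, for every dispersion exponent $0<\alpha<1$. Theorem~\ref{t1} is an exponential bound on the stationary spectrum, with constants that depend on a measure of intermittency but not on the forcing strength or the width of the inertial range. Its proof uses exponential weights, as in \cite{FT}, and recalls Kraichnan's argument for the far dissipation range \cite{Kraichnan}. Both rely on damping. The new point is that the instability of \cite{RumpfNewell} can take the place of damping. Theorem~\ref{t2} is a sum rule for the statistics and the frequency spectrum, a forced-dissipated counterpart of the kurtosis-bandwidth relation of \cite{Onorato}. Theorem~\ref{t3} gives an exact exponential spectrum in a transient regime.

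\section{Analytical Setup}

We consider, on a periodic domain of length $2\pi$,
\begin{equation}
\begin{split}
d\psi={}&\big[-\ii\omega(D)\psi+\ii s|\psi|^2\psi-\nu(D)\psi\big]dt\\
&+\sum_{|k|\le k_f}\sigma_k e^{\ii kx}\,dW_k .
\end{split}
\label{mmt}
\end{equation}
Here $\lambda(D)$ denotes multiplication of $\hat\psi_k$ by $\lambda(k)$, and $\omega_k=|k|^\alpha$ with $0<\alpha<1$. The model is focusing for $s=1$ and defocusing for $s=-1$. The $W_k$ are independent circular complex Brownian motions with $\EE|W_k(t)|^2=t$, so action is injected at the rate $Q=\sum\sigma_k^2$. With $1\le k_f<k_d$, the damping satisfies
\begin{equation}
\begin{cases}
0\le\nu_k\le\gamma, & |k|\le k_d,\\
\nu_k=\nu_0(|k|-k_d)^8, & |k|>k_d,
\end{cases}
\label{damp}
\end{equation}
where $\nu_0>0$. We write $\omega_d=k_d^\alpha$. Ref.~\cite{SP} has $s=1$, $\alpha=1/2$, $k_f=13$ and $k_d=900$, with no damping between $k_f$ and $k_d$. We assign a finite damping rate to $k=0$.

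Angle brackets and $\Pr$ refer to the average over both the ensemble and $x$, and $\|f\|_p=\langle|f|^p\rangle^{1/p}$. The spectrum, the mean action and the spectral tail are
\begin{equation}
n_k=\EE|\hat\psi_k|^2,\quad N=\sum_k n_k,\quad T(K)=\frac1N\sum_{|k|>K}n_k .
\end{equation}
A stationary state is a statistically stationary solution of \eqref{mmt} whose Sobolev norms have finite moments. We take such a state as given. Our stationary results and their proofs are unchanged for a dealiased truncation at any wavenumber above $k_d$.

We say that a state has \emph{intermittency at most $M$} if
\begin{gather}
\langle|\lambda(D)\psi|^6\rangle\le M\langle|\lambda(D)\psi|^2\rangle^3,\label{H1}\\
\Pr(|\psi|^2\le\eta N)\le M\eta,\label{H2}
\end{gather}
for all $\eta>0$ and all filters $\lambda$ that are constant on $|k|>k_d$. A homogeneous circular Gaussian field has $M=6$ whatever its spectrum. A bound on $M$ therefore presupposes no spectral shape. It is also not a closure, because cumulants of order one are allowed.

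\section{Results}

\subsection{Stationary spectrum \& statistics}

We start with the spectrum in the range where the nonlinear frequency $N$ exceeds the linear one.

\begin{theorem}\label{t1}
Let $s=1$. There are $c,C>0$, depending only on $M$, $\alpha$ and $\gamma$, such that the following holds in every stationary state of intermittency at most $M$. Let
\[
K_*=\min\{k_d/8,\ (cN)^{1/\alpha}\},\qquad k_f\le\ell\le K_* .
\]
(a) If $T(\ell)\le c\,(\ell^\alpha/N)^{2/(1+\alpha)}$, then for all $K\ge\ell$
\begin{equation}
T(K)\le256\max\big\{T(\ell)\,e^{-K/k_0},\ T(K_*)\big\},
\label{main}
\end{equation}
where $k_0=C(N\ell)^{1/(1+\alpha)}$.\\
(b) If $\ell/c\le K\le K_*$ and $T(\ell)\le c\,(K^\alpha/N)^2$, then
\begin{equation}
T(K)-T(2K)\le \frac{CN^2}{K^{2\alpha}}\,T(\ell)\Big[T(\ell)+\frac{\ell^2}{K^2}\Big].
\label{octave}
\end{equation}
\end{theorem}

For $N\lesssim\omega_d$ we have $K_*\asymp N^{1/\alpha}$, and part (a) is an alternative. Either a fixed fraction of the action lies above $K_*$, or the tail crosses the threshold at some $\ell$ and decays exponentially from there to the floor $T(K_*)$. The reason is that a weak free wave below $K_*$ would grow by modulational instability. A stationary state can then hold only bound harmonics at these wavenumbers.

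\emph{Proof.} Below, $C$ and $c_1$ denote constants independent of $c$, which is fixed last.

\emph{Step 1: filtered equations.} Put $u=\psi/\sqrt N$, $\tau=Nt$, $\Omega=\omega(D)/N$ and $\theta=T(\ell)^{1/2}$. Take $B$, $K$, $A$ and $\kappa=K^\alpha/N$ with
\begin{equation}
\ell/c\le B\le K\le K_*,\quad \theta^2\le c\kappa^2,\quad 1\le A\le e^{K_*/B}.
\label{range}
\end{equation}
Then $\kappa\le c$, and we may assume $48\ell\le B$. Let $\Pi$ project onto $|k|\le3\ell$, and set $v=\Pi u$, $h=u-v$ and $\rho=|v|^2$. Define
\begin{equation}
m(k)=\frac1{e^{-|k|/B}+A^{-1}},\qquad Y=\|m(D)h\|_2 .
\end{equation}
The weight $m$ lies between $\frac12\min(e^{|k|/B},A)$ and twice this value. For $k\ne0$ it obeys $|m'|\le m/B$ and $|m''|\le m/B^2$.

Fix a smooth $0\le\chi\le1$, equal to $1$ on $[1,2]$ and supported in $[\frac12,4]$. Set $\mu(k)=\chi(|k|/K)m(k)$ and $w=\mu(D)u$. The filter $\mu$ is real and even, and it annihilates $v$, $\rho v$ and the forcing. Hence
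\begin{align}
w_\tau&=-\ii\Omega w-N^{-1}\nu w+\ii(2\rho w+v^2\bar w+R),\label{weq}\\
dv&=(\ii\rho v+R_0)\,d\tau+\text{noise},\label{veq}
\end{align}
where square brackets denote commutators and
\begin{align*}
R={}&[\mu(D),2\rho]h+[\mu(D),v^2]\bar h\\
&+\mu(D)\big(2v|h|^2+\bar vh^2+|h|^2h\big),\\
R_0={}&-\ii\Omega v-N^{-1}\nu v+\ii(|u|^2u-\rho v)\\
&-\ii(1-\Pi)(|u|^2u-|v_0|^2v_0).
\end{align*}
Here $v_0$ is the part of $u$ with $|k|\le\ell$, for which $(1-\Pi)|v_0|^2v_0=0$. By \eqref{H1}, H\"older's inequality and $\ell\ge1$,
\begin{equation}
\|R_0\|_2\le C(\ell^\alpha/N+\theta).
\label{R0}
\end{equation}

\emph{Step 2: commutators.} Let $f$ contain only wavenumbers $|q|\le6\ell$, and let $\lambda$ be a smooth filter supported in $|k|\le6K$. Take a smooth $\vartheta$, equal to $1$ on $[-6,6]$ and supported in $[-12,12]$, and define
\[
\lambda_\xi(k)=\frac1{2\pi}\int\vartheta(q/\ell)\,[\lambda(k+q)-\lambda(k)]\,e^{-\ii q\xi}\,dq .
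\]
Testing on Fourier modes gives
\[
[\lambda(D),f]g=\int_{\mathbb R} f(x+\xi)\,\lambda_\xi(D)g(x)\,d\xi .
\]
Two integrations by parts give $|\lambda_\xi(k)|\le C\ell(1+\ell|\xi|)^{-2}d(k)$, where $d(k)$ is the supremum of $\ell|\lambda'|+\ell^2|\lambda''|$ within distance $12\ell$ of $k$. Since $\lambda_\xi$ vanishes for $|k|>k_d$, \eqref{H1} applies when $g$ is $h$, $\bar h$ or $w$. It yields
\begin{equation}
\|[\lambda(D),f]g\|_2\le C\|f\|_3\,\|d(D)g\|_2 .
\label{comm}
\end{equation}

For $\lambda=\mu$ we have $d\le C(\ell/B)m$, so the commutators in $R$ have norm at most $CY\ell/B$. Both $w$ and $\bar vw$ have wavenumbers in $K/4\le|k|\le5K$. We may therefore cut $\Omega$ off smoothly outside this band, and \eqref{comm} gives
\begin{equation}
\|[\Omega,\bar v]w\|_2\le C\kappa(\ell/K)\|w\|_2 .
\label{commO}
\end{equation}

\emph{Step 3: the nonlinear source.} Split $h=h_1+h_2$, where $h_1$ contains the modes $|k|\le B\ln A$. Each of $\|h\|_2$, $A\|h_2\|_2$ and $\|e^{\pm D/B}h_1\|_2$ is at most $2Y$, and $\|e^{\pm D/B}v\|_2\le C$. Since $B\ln A<k_d$, \eqref{H1} gives the same bounds, up to a constant, in $\|\cdot\|_6$.

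Expand the last term of $R$ into cubic monomials. Each has at least two factors from $h$. If $h_2$ occurs, we use $\mu\le A$ and H\"older's inequality. Otherwise we use $\mu\le e^{k/B}+e^{-k/B}$ and
\[
e^{\pm D/B}(f_1f_2\bar f_3)=(e^{\pm D/B}f_1)(e^{\pm D/B}f_2)\,\overline{e^{\mp D/B}f_3}.
\]
In both cases the norm is at most $C(Y^2+Y^3)$. Thus
\begin{equation}
\|R\|_2\le C\big(Y\ell/B+Y^2+Y^3\big).
\label{R}
\end{equation}

\emph{Step 4: the instability.} Write $z=\bar vw=a+\ii b$ with $a,b$ real. In a stationary state $\im\langle z^2\rangle$ is constant. Its evolution has no It\^o term, because the noise is circular and $z^2$ involves only $\bar v$. Equations \eqref{weq} and \eqref{veq}, with $\re z^2+|z|^2=2a^2$, give the exact identity
\begin{equation}
\begin{split}
2\langle\rho a^2\rangle&-\langle a\Omega a\rangle+\langle b\Omega b\rangle\\
={}&-\re\langle z\bar vR\rangle-\re\langle z[\Omega,\bar v]w\rangle\\
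&+N^{-1}\im\langle z\bar v\,\nu w\rangle-\im\langle zw\bar R_0\rangle .
\end{split}
\label{virial}
\end{equation}
The focusing sign enters here, by giving $\langle\rho a^2\rangle$ and $\langle b\Omega b\rangle$ the same sign.

On the band occupied by $a$ and $b$ we have $\kappa/4\le\Omega\le5\kappa$. The left side of \eqref{virial} is therefore at least
\[
\frac\kappa4\langle|z|^2\rangle+\langle(2\rho-6\kappa)a^2\rangle
\ge\frac\kappa4\langle\rho|w|^2\rangle-\frac92\kappa^2\|w\|_2^2 ,
\]
where we used $a^2\le\rho|w|^2$. By \eqref{H1} and H\"older's inequality,
\[
\langle\rho|w|^2\rangle\ge\eta\|w\|_2^2\big[1-M^{1/3}\Pr(\rho<\eta)^{2/3}\big].
\]
By \eqref{H2} and Chebyshev's inequality for $h$, we have $\Pr(\rho<\eta)\le4M\eta+\theta^2/\eta$. We choose $\eta$ small in terms of $M$, and then $c$ small. The left side of \eqref{virial} is then at least $c_1\kappa\|w\|_2^2$.

By \eqref{H1}, \eqref{R0} and \eqref{commO}, the right side is at most
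\[
C\|w\|_2\|R\|_2+C\big[\kappa(\ell/K)^\alpha+\theta\big]\|w\|_2^2 .
\]
For small $c$, \eqref{range} lets us absorb the second term on the left. Using \eqref{R}, we arrive at
\begin{equation}
\|w\|_2\le\frac{CN}{K^\alpha}\Big(\frac{\ell}{B}Y+Y^2+Y^3\Big).
\label{band}
\end{equation}
Part (b) is the case $A=1$, $B=K$, for which $\frac12\le m\le1$ and $Y\le\theta$.

\emph{Step 5: exponential decay.} Sum \eqref{band} over the values $K=B,2B,4B,\dots$ not exceeding $K_*$. The modes $|k|<B$ contribute at most $e\theta$ to $Y$, and the modes $|k|>K_*$ at most $AT(K_*)^{1/2}$. As long as $AT(K_*)^{1/2}\le\theta$, we get
\begin{equation}
Y\le4\theta+\frac{C_1N}{B^\alpha}\Big(\frac{\ell}{B}Y+Y^2+Y^3\Big),
\label{boot}
\end{equation}
with $C_1\ge1$ independent of $c$. Choose $B^{1+\alpha}=4C_1N\ell$ and $k_0=B/2$.

Let $K$ now be the wavenumber in \eqref{main}. That bound is trivial if $K\le B$, $K\ge K_*$ or $\theta=0$, so assume $B<K<K_*$ and $\theta>0$. Then $\ell/B\le B^\alpha/N\le c$, and the hypothesis of (a) gives $\theta^2\le c(B^\alpha/N)^2$. Thus \eqref{range} holds in every band.

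Increase $A$ from $1$ to $A_1=\min\{e^{K/B},\theta/T(K_*)^{1/2}\}$. The norm $Y$ is continuous in $A$ and starts at or below $\theta$. While $Y\le10\theta$, \eqref{boot} gives $Y\le4\theta+Y/2$ for small $c$, that is, $Y\le8\theta$. Hence $Y\le8\theta$ at $A=A_1$. Since $m\ge A_1/2$ on $|k|>K$, we conclude that $T(K)\le(16\theta/A_1)^2$, which is \eqref{main}. \eop

The theorem links two observations of \cite{SP}: at strong nonlinearity, quasi-Gaussian statistics and the KZ spectrum exclude each other.

\begin{corollary}\label{cor}
Take stationary focusing states with $k_d\to\infty$ and $k_f,\gamma,\alpha$ fixed. Suppose that $n_k\asymp n_*|k|^{-p}$ on $k_f\le|k|\le k_d$ for some amplitude $n_*$, and that the action above $k_d$ is $O(n_*k_d^{1-p})$. Put $L=\ln k_d$. The intermittency tends to infinity if\\
(i) $p=1$ and $L^{-2}\le N/\omega_d\le L^{1/4}$, or\\
(ii) $p>1$, $N\to\infty$ and $N=O(\omega_d)$.
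\end{corollary}

\emph{Proof.} Suppose that $M$ is bounded along a subsequence. In case (i) take $K=K_*$ and $\ell=K/L$. Then $N/K^\alpha\lesssim L^{1/4}$ and $T(\ell)\lesssim(n_*/N)\ln L\lesssim L^{-1}\ln L$, so part (b) applies. The left side of \eqref{octave} is of order $n_*/N$. We get $1\lesssim L^{-1/2}\ln^2L$, which is false for large $L$.

In case (ii) fix $\Lambda\gg1$ and take $\ell=K_*/\Lambda$. Since $K_*^\alpha\asymp N$ and $T(\ell)\to0$, part (a) applies, with $k_0\lesssim K_*\Lambda^{-1/2}$. At $K=K_*\Lambda^{-1/4}$, dividing \eqref{main} by $T(K_*)$ gives
\[
\Lambda^{(p-1)/4}\lesssim1+\Lambda^{p-1}\exp(-c_1\Lambda^{1/4}),
\]
which is false for large $\Lambda$. \eop

Case (i) is the KZ spectrum. When $N\asymp n_*L$ and $M$ is bounded, its nonlinearity level is $\epsilon\asymp NL/\omega_d$, so the excluded window contains $\epsilon\asymp1$. Case (ii) includes the exponent $5/4$ proposed in \cite{MMT}.

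We next turn to the statistics. Define the mean injected and dissipated linear frequencies and the action flux to small scales,
\begin{gather*}
\omega_f=\frac1Q\sum_k\sigma_k^2\omega_k,\qquad
\omega_\nu=\frac2Q\sum_k\nu_kn_k\omega_k,\\
Q_d=2\sum_{|k|>k_d}\nu_kn_k .
\end{gather*}
We also introduce the dissipation-weighted flatness
\begin{equation}
\mathcal F=\frac{\langle|\psi|^2\re(\bar\psi\,\nu\psi)\rangle}{N\langle\bar\psi\,\nu\psi\rangle},
\end{equation}
which equals $2$ for any homogeneous circular Gaussian field.

\begin{theorem}\label{t2}
In every stationary state, for either sign $s$,
\begin{equation}
\mathcal F=2+s\,\frac{\omega_\nu-\omega_f}{N}.
\label{flat}
\end{equation}
If $\langle|\psi|^6\rangle\le MN^3$, then also
\begin{equation}
\sum_{|k|>k_d}\nu_k^2n_k\le MN^3,\qquad Q_d^2\le4MN^4\,T(k_d).
\label{flux}
\end{equation}
\end{theorem}

\emph{Proof.} The action balance is $2\sum\nu_kn_k=Q$. It\^o's formula for the Hamiltonian, whose density is $\bar\psi\omega\psi-\frac s2|\psi|^4$, gives
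\[
0=-Q\omega_\nu+2s\langle|\psi|^2\re(\bar\psi\,\nu\psi)\rangle+Q\omega_f-2sNQ .
\]
Dividing by $NQ$ yields \eqref{flat}. Let $G_k$ be the Fourier coefficients of $|\psi|^2\psi$. The balance of an unforced mode gives $\nu_kn_k\le(n_k\EE|G_k|^2)^{1/2}$, so $\nu_k^2n_k\le\EE|G_k|^2$. Summing proves the first bound in \eqref{flux}. The second follows from the Cauchy-Schwarz inequality. \eop

In the focusing case, \eqref{flat} implies
\begin{equation}
\mathcal F-2\ge\frac{(Q_d/Q)\,\omega_d-\omega_f}{N}.
\end{equation}
The weak dual cascade, with $Q_d/Q\le\omega_f/\omega_d$, is compatible with $\mathcal F=2$. Once a fixed fraction of the action reaches $k_d$, however, $\mathcal F$ is large unless $N\gtrsim\omega_d$. The action level needed for a return to Gaussian flatness thus grows with the inertial range, as $k_d^{1/2}$ for $\alpha=1/2$.

This return does occur as $Q\to\infty$ with the damping fixed. From $Q\le Q_d+2\gamma N$ and \eqref{flux} we get $N\gtrsim Q^{1/2}$ when $M$ is bounded. Since $\omega_k\le\omega_d+(\nu_k/\nu_0)^{\alpha/8}$ above $k_d$, Jensen's inequality gives
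\[
\omega_\nu\le\omega_d+\big[2MN^3/(\nu_0Q)\big]^{\alpha/8}.
\]
Therefore $\mathcal F-2=O(Q^{-1/2+\alpha/16})$. In a truncated system no assumption on $M$ is needed, because $N\ge Q/(2\nu_{\max})$ and hence $|\mathcal F-2|\le2\nu_{\max}\omega_{\max}/Q$.

The second bound in \eqref{flux} also shows that the floor in \eqref{main} is positive whenever there is a flux. The tail can fall by at most $\ln(4MN^4/Q_d^2)$ e-foldings before $k_d$, however wide the inertial range is.

\subsection{Frequency content \& an exact spectrum}

We now consider the wavenumber-frequency spectrum. Let $\tilde\omega_k=\omega_k-2sN$ be the renormalized dispersion relation, and let
\[
\bar\omega_k=\omega_k-s\re\EE\big[\overline{\hat\psi_k}\,G_k\big]/n_k .
\]
For an unforced mode, $\bar\omega_k$ is the mean of its frequency spectrum. By Parseval's identity, \eqref{flat} is equivalent to
\begin{equation}
\sum_k\frac{2\nu_kn_k}{Q}\,(\tilde\omega_k-\bar\omega_k)=\omega_\nu-\omega_f .
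\label{detune}
\end{equation}
The dissipated action therefore lies below the dispersion curve on average whenever $Q_d/Q>\omega_f/\omega_d$. For the parameters of \cite{SP}, the right side is at least $30\,Q_d/Q-2.9$. If $Q_d/Q\ge0.52$, this exceeds the half-width $12.5$ of the window used there to define the wave component.

Equation \eqref{detune} holds for both signs of the nonlinearity, which suggests that an off-curve signal need not consist of collapses. The next result confirms this in a regime that can be solved completely.

We take $\nu_k=0$ for $k_f<|k|\le k_d$ and start from $\psi=\sqrt N g$, where
\[
g(x)=\sum_{|k|\le k_f}\sqrt{p_k}\,g_ke^{\ii kx},\qquad\sum_k p_k=1 .
\]
The $g_k$ are standard complex Gaussians, independent of each other and of the forcing. We assume that two consecutive $p_k$ are positive, and denote by $\Delta^2$ the variance of the distribution $p_k$.

\begin{theorem}\label{t3}
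Let $s=\pm1$. Let $N,\Theta,k_d\to\infty$, with $\alpha,\gamma,\nu_0,k_f,p_k$ fixed, so that
\begin{equation}
\delta=\frac{\Theta^{2+\alpha}+Q^{1/2}\Theta^{5/2}}{N}\to0,\qquad \frac{\Theta^2}{k_d}\to0 .
\end{equation}
Then, in probability,
\begin{equation}
\sup_{x,\ \tau\le\Theta}\Big|\frac{\psi(x,\tau/N)}{\sqrt N}-ge^{\ii s\tau|g|^2}\Big|\to0 .
\label{ode}
\end{equation}
At $t=\Theta/N$, the law of $\psi(x,t)/\sqrt N$ tends to the standard complex Gaussian. With $k_0=\Delta Nt$,
\begin{equation}
\sum_k\Big|\frac{n_k}{N}-\frac{1+|k|/k_0}{4k_0}\,e^{-|k|/k_0}\Big|\to0,
\label{exact}
\end{equation}
and for fixed $r\in\mathbb R$ and $t'\ge0$,
\begin{equation}
\frac{\langle\psi(x+\frac r{k_0},t)\,\bar\psi(x,t-\frac{t'}N)\rangle}{N}\to\frac1{(1+r^2-\ii st')^2}.
\label{corr}
\end{equation}
\end{theorem}

For $\alpha=1/2$ and fixed forcing, this covers $1\ll Nt\ll N^{2/5}$. A direct Gronwall comparison with the dispersionless equation, as in \cite{Carles}, reaches only logarithmically many nonlinear times. To go further we use the amplitude-phase splitting of \cite{Grenier} with analytic norms, as in semiclassical analysis of the NLS \cite{Gerard}.

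\emph{Proof.} We again use $u=\psi/\sqrt N$ and $\tau=Nt$. Let $\zeta(x,\tau)$ be the time integral of the rescaled forcing. We work on the event
\[
\sum_k|\hat g_k|\le J,\qquad \sup_{\tau\le\Theta}\sum_k|\hat\zeta_k|\le J\frac{(Q\Theta)^{1/2}}N\le\frac{J\delta}{\Theta^2}.
\]
Its probability tends to $1$ as $J\to\infty$, uniformly in $N$. Constants below may depend on $J$.

\emph{Step 1: no small-scale damping.} Let $\mathcal L$ be $\ii\omega(D)+\nu(D)$ with the damping above $k_d$ removed. Consider bounded continuous functions on
\[
0\le\tau\le\Theta,\qquad|\im x|<(2-\tau/\Theta)/\Theta,
\]
that are periodic and holomorphic in $x$, with the supremum norm $\|\cdot\|$. Write $f^*(x)=\overline{f(\bar x)}$. For $\|f\|\le1/\Theta$, define
\[
\varphi=\int_0^\tau(g+f)(g+f)^*d\tau',\qquad U=(g+f)e^{\ii s\varphi},
\]
and $V=U+\zeta$. We have $|\varphi-\tau gg^*|\le C\Theta\|f\|$. Also $|\im gg^*|\le C/\Theta$, because $gg^*$ is real on the real axis. Hence $e^{\pm\ii\varphi}$, $U$ and $V$ are bounded by $C$ and are Lipschitz in $f$ with constant $C\Theta$. The field $V$ solves the equation without small-scale damping if
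\begin{equation}
f=\int_0^\tau e^{-\ii s\varphi}\Big[\ii s(V^2V^*-U^2U^*)-\frac{\mathcal LV}{N}\Big]d\tau' .
\label{fix}
\end{equation}

The cubic difference is $O(\delta/\Theta^2)$, and the large-scale damping is a bounded operator. For the dispersion we use
\[
\omega(D)V(x)=c_\alpha\int_{\mathbb R}\frac{V(x)-V(x+\xi)}{|\xi|^{1+\alpha}}\,d\xi .
\]
A point of the strip at time $\tau$ is at distance at least $d=(\tau-\tau')/\Theta^2$ from the edge of the strip at time $\tau'$. Cauchy's estimate bounds the numerator by $\|V\|\min(2,|\xi|/d)$. Thus $|\omega(D)V|\le Cd^{-\alpha}\|V\|$, and $\int_0^\tau d^{-\alpha}d\tau'\le C\Theta^{1+\alpha}$.

The right side of \eqref{fix} therefore has norm at most $C\delta/\Theta$. The same estimates, applied to differences, give it the Lipschitz constant $C\delta$. For small $\delta$ there is a fixed point, with $\|f\|\le C\delta/\Theta$. On the real axis it satisfies
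\[
|V-ge^{\ii s\tau|g|^2}|\le C\delta,\quad |V_x|\le C\Theta,\quad|\hat V_k|\le Ce^{-|k|/\Theta}.
\]

\emph{Step 2: restoring the damping.} Measure $E=u-V$ in the norm $\|E\|_{L^2_x}+\Theta^{-1}\|E_x\|_{L^2_x}$, which the full linear flow does not increase. While $\sup|E|\le1$, the difference of the cubic terms is at most $C$ times this norm. The omitted damping of $V$ is a source of norm at most
\[
C\sum_{|k|>k_d}|k|^9e^{-|k|/\Theta}\le C\Theta^{10}e^{-k_d/(2\Theta)}.
\]
The Gronwall and Sobolev inequalities give $\sup|E|\le C\Theta^{11}\exp[C\Theta-k_d/(2\Theta)]\to0$. This proves \eqref{ode}. The Gaussian limit follows, since $g(x)$ has a uniform phase independent of its modulus.

\emph{Step 3: averages.} At any time $\tau\le\Theta$, the spatial mean of $|u|^2$ tends to that of $|g|^2$ in probability. Its expectation is at most $1+Q\Theta/N^2\to1$. By Scheff\'e's lemma it converges in $L^1$, so it is uniformly integrable. Hence $\|u-ge^{\ii s\tau|g|^2}\|_2\to0$, and it suffices to prove \eqref{exact} and \eqref{corr} for $ge^{\ii s\tau|g|^2}$.

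Let $X=(g(x+\xi),g(x))$ be a column vector. Its covariance $\Sigma$ has unit diagonal and upper entry $\varrho=\sum p_ke^{\ii k\xi}$. For $Z=\ii s\operatorname{diag}(\tau_1,-\tau_2)$, Gaussian integration gives
\[
\EE\big[XX^\dagger e^{X^\dagger ZX}\big]=\frac{(1-\Sigma Z)^{-1}\Sigma}{\det(1-\Sigma Z)} .
\]
The upper entry of this matrix is the required correlation,
\begin{equation}
\frac{\varrho}{\big[1-\ii s(\tau_1-\tau_2)+\tau_1\tau_2(1-|\varrho|^2)\big]^2}.
\label{gauss}
\end{equation}
Its equal-time case is the formula known in optics \cite{Manassah}. Since $1-|\varrho|^2=\Delta^2\xi^2+O(\xi^4)$, setting $\xi=r/k_0$ gives \eqref{corr}.

The two consecutive positive weights ensure $1-|\varrho|^2\ge c_1\xi^2$ on $[-\pi,\pi]$. Dominated convergence then shows that $k_0$ times the $k$th Fourier coefficient of \eqref{gauss} at $\tau_1=\tau_2=\Theta$ equals
\[
\frac1{2\pi}\int_{\mathbb R}\frac{e^{-\ii qr}\,dr}{(1+r^2)^2}+o(1)=\frac{1+|q|}4e^{-|q|}+o(1),
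\]
uniformly in $q=k/k_0$. Both spectra are nonnegative and sum to $1+o(1)$, which gives \eqref{exact}. \eop

The limit in \eqref{corr} equals $\int_0^\infty Ie^{-I(1+r^2-\ii st')}dI$. In the variables $q=k/k_0$ and $I=-s\omega/N>0$, the limiting wavenumber-frequency spectrum is therefore
\begin{equation}
S(q,I)=\sqrt{\frac I{4\pi}}\,\exp\Big(-I-\frac{q^2}{4I}\Big).
\end{equation}
The renormalized dispersion curve is $I=2$. A window of width $\Gamma$ around it contains the fraction $2e^{-2}\Gamma/N$ of the action, to leading order in $\Gamma/N$. Its wavenumber profile is $e^{-q^2/8}$, so the exponential tail lies outside the window.

The decomposition used in \cite{SP} would assign this exponential spectrum to collapses. Yet by \eqref{ode} the intensity keeps its initial profile, and the result is the same for the defocusing sign. An exponential spectrum, Gaussian one-point statistics and an off-curve signal thus do not by themselves establish collapse. This does not dispute the collapses in \cite{SP}, which are also seen in snapshots of the intensity.

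\section{Conclusion}

We have studied the strongly nonlinear MMT model without a closure. In stationary focusing states of bounded intermittency, modulational instability turns a small spectral tail into an exponentially small one, down to the floor $T(K_*)$. It also rules out the KZ spectrum at order-one nonlinearity in a wide inertial range. The sum rule shows that a state sending a fixed fraction of its action to small scales needs $N\gtrsim k_d^\alpha$ to recover Gaussian flatness. In the transient regime, the exponential law and its decay scale are obtained exactly.

These results stop short of a full derivation of the stationary spectrum in \cite{SP}. Theorem~\ref{t1} is an upper bound, and we have not determined which side of its alternative those simulations realize. We have also not proved that $M$ stays bounded, although the statistics reported there are consistent with this. Theorem~\ref{t3} needs no such assumption, but it is not a stationary result. Equations \eqref{flat} and \eqref{detune} contain no adjustable constant and can be tested directly on stationary data.

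\end{document}
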